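\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gaussian marginals, one frequency at a time]{Gaussian marginals, one
frequency at a time:\\ A short proof of the measure-theoretic Dvoretzky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of E.\ Meckes bounds the expected bounded-Lipschitz distance between
a random $k$-dimensional marginal of a probability measure on $\R^d$ and a
Gaussian law. Her proof uses Stein's method, concentration on the Stiefel
manifold, piecewise linear approximation and chaining. This note derives the
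theorem in about two pages from Plancherel's identity and the Poincar\'e
inequality on the sphere. The resulting bound has explicit constants and no
logarithmic factor, so it also covers the critical dimension
$k=\frac{2\log(d)}{\log(\log(d))}$.
\end{abstract}

\maketitle

\section{Introduction}

If a high-dimensional random vector has nearly constant length and no direction
of unusually large second moment, then most of its one-dimensional marginals
are nearly Gaussian. This was discovered by Sudakov \cite{Sud} and developed by
Diaconis and Freedman \cite{DF}, von Weizs\"acker \cite{vonW} and Bobkov
\cite{Bob}; the book \cite{BCGbook} surveys the subject. Meckes
\cite{JOTP,Mec} studied how many dimensions a marginal can have before the
effect disappears. In \cite{Mec} she showed that, for the bounded-Lipschitz
distance, the transition in $\R^d$ occurs at dimension
$\frac{2\log(d)}{\log(\log(d))}$, and she interpreted this as a counterpart for
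measures of Dvoretzky's theorem on normed spaces.

The proof in \cite{Mec} treats the distance as the supremum of a random process
indexed by test functions. Concentration on the Stiefel manifold makes the
process sub-Gaussian, a triangulation of $\R^k$ makes its index set
finite-dimensional, and Dudley's entropy bound controls the supremum. The
averaged marginal is then compared with a Gaussian by a result of \cite{JOTP},
proved there by Stein's method. Reeves \cite{Ree} later reached the same
threshold for Gaussian projection matrices, in the stronger quadratic
Wasserstein distance, through moment estimates for mutual information and
Talagrand's transportation inequality. Recently Arnese and Lacker \cite{AL}
found that the same threshold governs the approximate independence of
coordinate marginals.

The proof given here starts from the fact that, at a fixed frequency, the
characteristic function of a $k$-dimensional marginal involves only \emph{one}
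random direction. Its variance is therefore bounded by the Poincar\'e
inequality on the sphere, exactly as in the work of Bobkov, Chistyakov and
G\"otze \cite{BCG,BCGbook} on the case $k=1$. To pass from characteristic
functions to Lipschitz functions, one truncates, averages over a small ball and
applies Plancherel's identity. This is the scheme of Bobkov and G\"otze's
quantitative Cram\'er--Wold theorem \cite{BG}, which is the closest earlier
argument. They bound all frequencies by the worst one-dimensional projection,
which in the present problem would again leave a random supremum to estimate.
Here the expectation is instead taken inside the integral over frequencies, as
Bobkov and Ledoux \cite{BL} do for empirical measures on the torus. The
contribution of this note is the observation that these devices together give
Meckes's theorem in full, with no entropy estimate and no use of Stein's
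method.

The setting is that of \cite{Mec}. Throughout, $d\ge2$ and $1\le k\le d$. Write
$\W_{d,k}$ for the Stiefel manifold of orthonormal $k$-tuples
$\theta=(\theta_1,\ldots,\theta_k)$ in $\R^d$. Let $X$ be a random vector in
$\R^d$ with $0<\E|X|^2<\infty$, and put
\[
\sigma^2:=\frac{\E|X|^2}{d},\qquad
A:=\E\big||X|^2\sigma^{-2}-d\big|,\qquad
B:=\sup_{u\in\s^{d-1}}\E\inprod{X}{u}^2 .
\]
For $\theta\in\W_{d,k}$, let $\mu_\theta$ be the law of
$X_\theta:=(\inprod{X}{\theta_1},\ldots,\inprod{X}{\theta_k})$. Summing over
coordinates shows that $\sigma^2\le B$ and $\E|X_\theta|^2\le kB$. Let $\Theta$
be a Haar-distributed point of $\W_{d,k}$ independent of $X$, so that
$\mu_\Theta$ is a random probability measure on $\R^k$. It will be compared
with the centered Gaussian measure $\gamma_\sigma$ of covariance $\sigma^2I_k$
in the distance
\[
d_{BL}(\mu,\mu'):=\sup\left\{\Big|\int f\,d(\mu-\mu')\Big| :
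f\colon\R^k\to[-1,1]\text{ is $1$-Lipschitz}\right\}.
\]
The letters $c$ and $C$ stand for positive universal constants.

\begin{thm}\label{main}
Let $\eta:=\big(k^kB^{k+2}d^{-2}\big)^{\frac{1}{3k+4}}$. Then
\[
\E\, d_{BL}(\mu_\Theta,\gamma_\sigma)\le 21\,\eta+\frac{\sigma A\sqrt{k}}{d}.
\]
If $B\le1$ and $A\le L\sqrt d$, then
\[
\E\, d_{BL}(\mu_\Theta,\gamma_\sigma)
\le(21+L)\left(\frac{k^k}{d^2}\right)^{\frac1{3k+4}}
\le(21+L)\frac{k^{\frac13}}{d^{\frac{2}{3k+4}}}.
\]
\end{thm}

\noindent{\bf Remark:} The main theorem of \cite{Mec} (Theorem 3 there) bounds
the same expectation, for centered $X$, by
\[
C\left[\frac{(kB+B\log(d))B^{\frac{2}{9k+12}}}{(kB)^{\frac23}d^{\frac{2}{3k+4}}}
+\frac{\sigma[\sqrt{k}(A+1)+k]}{d-1}\right].
\]
The first term in the brackets equals
\[
\Big(1+\frac{\log(d)}{k}\Big)k^{\frac13}B^{\frac{k+2}{3k+4}}d^{-\frac2{3k+4}},
\]
which is at least $\eta$, and the second is at least $\sigma A\sqrt k/d$. Thus
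Theorem \ref{main} implies that bound for all values of the parameters. In the
same way, its second assertion implies the bound
$C(k+\log(d))k^{-2/3}d^{-2/(3k+4)}$ given there for $B=1$ and $A=O(\sqrt d)$.

\medskip

Standard concentration of measure turns the estimate in expectation into one
that holds with high probability.

\begin{cor}\label{typical}
Suppose that $B\le1$ and $A\le L\sqrt d$, and let $\tau:=kd^{-2/k}$. Then for
every $\epsilon>0$,
\[
\P\Big[d_{BL}(\mu_\Theta,\gamma_\sigma)>(21+L)\tau^{\frac17}+\epsilon\Big]
\le Ce^{-cd\epsilon^2}.
\]
\end{cor}

\noindent{\bf Remark:} If $k=\delta\frac{\log(d)}{\log(\log(d))}$ with
$\delta>0$, then $\tau=k(\log(d))^{-2/\delta}$. For $\delta\le b<2$ one has
$k\le C\log(d)$, and so $\tau^{1/7}\le C\epsilon$ for
\[
\epsilon=2\exp\left[-\frac{2-b}{7}\cdot\frac{\log(\log(d))}{\delta}\right].
\]
This choice of $\epsilon$ gives Corollary 4 of \cite{Mec}. At the endpoint
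$\delta=2$, which is not covered there, $\tau=\frac{2}{\log(\log(d))}$ still
tends to zero. (For Gaussian matrices, the sufficiency of $\tau\to0$ can also
be read off from the bound in \cite{Ree}.)

\subsection{Sharpness}

The condition $\tau\to0$ cannot be relaxed. This follows from Meckes's example
\cite{Mec}, once the radius in her test function is allowed to vary. Let $X$ be
uniform on the $2d$ points $\pm\sqrt d\,e_i$, so that $\sigma=B=1$ and $A=0$.
Fix any $\theta$, let $S$ be the support of $\mu_\theta$, and put
\[
r:=\min\{1,\sqrt\tau/7\},\qquad f(x):=(r-\dist(x,S))_+ .
\]
Here and below, $D_r$ is the ball of radius $r$ about the origin in $\R^k$.
Since $1\ge\gamma_1(D_{\sqrt k})\ge(2\pi e)^{-k/2}\vol(D_{\sqrt k})$, every
ball of radius $r$ has $\gamma_1$-measure at most
\[
(2\pi)^{-k/2}\vol(D_r)\le\Big(\frac{er^2}{k}\Big)^{k/2}
\le\frac1d\Big(\frac{e}{49}\Big)^{k/2}\le\frac1{4d}.
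\]
As $S$ has at most $2d$ points, $\int f\,d\gamma_1\le r/2$, whereas
$\int f\,d\mu_\theta=r$. Hence
$d_{BL}(\mu_\theta,\gamma_1)\ge\frac12\min\{1,\sqrt\tau/7\}$ for every
$\theta$.

\subsection{Acknowledgements}

Several ideas besides those credited above are borrowed. The comparison with
the averaged marginal goes back to Sudakov. Characteristic functions and
spherical concentration are also used in Fresen's proof \cite{Fre} of Klartag's
central limit theorem for convex bodies. The coupling of spherical and Gaussian
vectors through polar coordinates is classical. The way Corollary \ref{typical}
is deduced from the theorem is that of \cite{JOTP,Mec}.

\section{Proofs}

Apart from Plancherel's identity, the proof of Theorem \ref{main} uses one
classical fact (see, e.g., \cite{BCGbook}), which holds because the first
nonzero eigenvalue of the Laplacian on $\s^{d-1}$ is $d-1$.

\begin{thm}[Poincar\'e inequality]\label{poincare}
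If $U$ is uniform on $\s^{d-1}$ and $F:\R^d\to\mathbb{C}$ is continuously
differentiable, then
\[
\E|F(U)-\E F(U)|^2\le\frac{1}{d-1}\,\E|\nabla F(U)|^2,
\]
where $|\nabla F|^2=|\nabla\operatorname{Re}F|^2+|\nabla\operatorname{Im}F|^2$.
\end{thm}

The Fourier transform of a finite signed measure on $\R^k$ is written
$\widehat\nu(\xi)=\int e^{i\inprod{\xi}{x}}\,d\nu(x)$, and likewise for
functions. Plancherel's identity then holds with the measure
$dm(\xi):=(2\pi)^{-k}d\xi$ on the frequency side.

\begin{proof}[Proof of Theorem \ref{main}]
Since $d_{BL}\le2$, we may assume for the first assertion that $\eta\le1$. Let
$\mu:=\E\mu_\Theta$ be the law of $X_\Theta$, and put
$\nu_\theta:=\mu_\theta-\mu$.

\medskip

\noindent\emph{One frequency.}
Let $\psi(y):=\E e^{i\inprod{y}{X}}$ for $y\in\R^d$. For any bounded real
random variable $W$, the Cauchy--Schwarz inequality gives
\[
|\E[XW]|^2=\sup_{u\in\s^{d-1}}\big(\E[\inprod{X}{u}W]\big)^2\le B\,\E W^2 .
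\]
Therefore
\[
|\nabla\psi(y)|^2=\big|\E[X\sin\inprod{y}{X}]\big|^2
+\big|\E[X\cos\inprod{y}{X}]\big|^2\le B .
\]
Fix $\xi\in\R^k$. The random variable
$\widehat{\mu}_\Theta(\xi)=\psi\big(\sum_j\xi_j\Theta_j\big)$ has mean
$\widehat\mu(\xi)$, and by rotation invariance $\sum_j\xi_j\Theta_j$ is
distributed as $|\xi|U$. Theorem \ref{poincare} with $F(u)=\psi(|\xi|u)$ gives
\begin{equation}\label{freq}
\E|\widehat{\nu}_\Theta(\xi)|^2\le\frac{B|\xi|^2}{d-1}.
\end{equation}

\medskip

\noindent\emph{From frequencies to test functions.}
Let $f$ be a test function in the definition of $d_{BL}$. Subtracting $f(0)$
does not change $\int f\,d\nu_\theta$, so we may assume instead that $f$ is
$1$-Lipschitz with $|f(x)|\le\min\{|x|,2\}$. Set
\[
R:=\sqrt{kB/\eta},\qquad h(x):=(R-|x|)_+,\qquad g:=\max\{-h,\min\{f,h\}\}.
\]
Then $g$ is $1$-Lipschitz and vanishes outside $D_R$. It equals $f$ on
$D_{R/2}$, and $|f-g|\le|f|\le2$ everywhere, so $|f(x)-g(x)|\le8|x|^2/R^2$. If
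$\varphi$ is the uniform probability density on $D_\eta$, then also
$|g-g*\varphi|\le\eta$. Both $\mu_\theta$ and $\mu$ have second moment at most
$kB=\eta R^2$, so the integral of $|f-g*\varphi|$ against either one is at most
$9\eta$. Thus
\begin{equation}\label{approx}
\Big|\int f\,d\nu_\theta\Big|\le18\eta+\Big|\int g*\varphi\,d\nu_\theta\Big|.
\end{equation}
As $\varphi$ is even, the last integral is the inner product of the $L^2$
functions $g$ and $\varphi*\nu_\theta$. By Plancherel and Cauchy--Schwarz,
\begin{equation}\label{CS}
\begin{split}
\Big|\int g*\varphi\,d\nu_\theta\Big|^2
&=\Big|\int\overline{\widehat g}\;\widehat\varphi\;\widehat{\nu}_\theta\,dm\Big|^2\\
&\le\int|\xi|^2|\widehat g|^2\,dm\;\cdot
\int|\widehat\varphi|^2\,\frac{|\widehat{\nu}_\theta|^2}{|\xi|^2}\,dm .
\end{split}
\end{equation}
The first factor equals $\int|\nabla g|^2\,dx\le\vol(D_R)$. The second factor,
which we call $J(\theta)$, does not depend on $f$. By \eqref{freq} and
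Tonelli's theorem,
\[
\E J(\Theta)\le\frac{B}{d-1}\int|\widehat\varphi|^2\,dm
=\frac{B}{d-1}\int\varphi^2\,dx=\frac{B}{(d-1)\vol(D_\eta)} .
\]
Taking the supremum over $f$ in \eqref{approx} and \eqref{CS} gives
$d_{BL}(\mu_\theta,\mu)\le18\eta+\sqrt{\vol(D_R)J(\theta)}$ for every $\theta$.
The value of $\eta$ was chosen so that
\[
\frac{\vol(D_R)}{\vol(D_\eta)}=\Big(\frac{kB}{\eta^3}\Big)^{k/2}
=\frac{d\eta^2}{B},
\]
and so, by Jensen's inequality,
\begin{equation}\label{quenched}
\E\,d_{BL}(\mu_\Theta,\mu)\le18\eta+\eta\sqrt{\frac{d}{d-1}}
\le(18+\sqrt2)\,\eta .
\end{equation}

\medskip

\noindent\emph{The averaged marginal.}
Let $G$ be a standard Gaussian vector in $\R^d$ independent of $X$, and let $V$
consist of the first $k$ coordinates of $G/|G|$. Then $V$ is independent of
$(X,|G|)$, and $\E|V|^2=k/d$. The vector $\sigma|G|V$ has law $\gamma_\sigma$.
The vector $|X|V$ has law $\mu$, because $X_\Theta$ is distributed as the first
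$k$ coordinates of $QX$ for an independent Haar orthogonal matrix $Q$. Now
$|s-\sqrt d|\le|s^2-d|/\sqrt d$ for $s\ge0$, and
$\E\big||G|^2-d\big|\le\sqrt{2d}$. Using the first inequality with
$s=|X|/\sigma$ and with $s=|G|$,
\begin{equation}\label{annealed}
\begin{split}
d_{BL}(\mu,\gamma_\sigma)
&\le\sigma\sqrt{\frac kd}\;\E\Big|\frac{|X|}{\sigma}-|G|\Big|\\
&\le\frac{\sigma\sqrt k\,(A+\sqrt{2d})}{d}
\le\frac{\sigma A\sqrt k}{d}+\sqrt{\frac{2kB}{d}} .
\end{split}
\end{equation}
The last term is at most $\sqrt2\,\eta$, because $k^2\le k^k\le d^k$ and
$\eta\le1$ give
\[
\Big(\frac{kB}{d}\Big)^{k+2}=\frac{k^2}{d^k}\,\eta^{3k+4}\le(\eta^2)^{k+2}.
\]
Since $18+2\sqrt2<21$, adding \eqref{quenched} and \eqref{annealed} proves the
first assertion.

If $B\le1$ and $A\le L\sqrt d$, then $\eta\le(k^k/d^2)^{1/(3k+4)}$ and
$\sigma\le1$. The second assertion follows, since
\[
\frac{\sigma A\sqrt k}{d}\le L\sqrt{\frac kd}
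\le L\Big(\frac kd\Big)^{\frac2{3k+4}}
\le L\Big(\frac{k^k}{d^2}\Big)^{\frac1{3k+4}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{typical}]
If $\tau\ge1$ the event is empty, so assume $\tau<1$; this forces $k<d$. Let
$F(\theta):=d_{BL}(\mu_\theta,\gamma_\sigma)$. By Theorem \ref{main},
\[
\E F(\Theta)\le(21+L)\tau^{\frac{k}{3k+4}}\le(21+L)\tau^{\frac17}.
\]
Moreover, since $B\le1$,
\[
|F(\theta)-F(\theta')|\le\E|X_\theta-X_{\theta'}|
\le\Big(\sum_{j=1}^k|\theta_j-\theta_j'|^2\Big)^{1/2}.
\]
As $k<d$, we may realize $\Theta$ as the first $k$ rows of a Haar matrix in
$SO(d)$, and $F(\Theta)$ is then a $1$-Lipschitz function of that matrix in the
Hilbert--Schmidt norm. Any such function exceeds its mean by more than
$\epsilon$ with probability at most $Ce^{-cd\epsilon^2}$ (see \cite[Chapter
6]{MilSch} or \cite[Theorem 5.17]{MecBook}).
\end{proof}

\end{document}
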